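# A two-sided Frobenius inverse to the Suslin–Friedlander–Bendel map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any infinitesimal group scheme of height at most $r$, and let $\psi:H^\bullet(G,k)\to k[V_r(G)]$ be the Suslin–Friedlander–Bendel map. We construct a natural ring homomorphism $\phi$ in the opposite direction and prove that both composites are exactly the $p^r$-th power map. The exponent is optimal, and the theorem holds with coefficients in any commutative $G$-algebra. This extends to all infinitesimal group schemes Friedlander's result that an explicit model captures all $p^r$-th powers in the cohomology of the Frobenius kernels of the Heisenberg group. For those kernels we also determine the function field and the normalization of the reduced cohomology ring.

## 1. Introduction

Throughout, $k$ is a field of characteristic $p>0$, $r\ge1$, $q=p^r$, and $G$ is an infinitesimal group scheme over $k$ of height $\le r$. We write $H^\bullet$ for even-degree cohomology if $p$ is odd, and for all cohomology if $p=2$. Let $V_r(G)$ be the affine scheme of homomorphisms $\mathbb G_{a(r)}\to G$.

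### Previous results

Suslin, Friedlander and Bendel [SFB1, SFB2] constructed a natural homomorphism
$$\psi:H^\bullet(G,k)\to k[V_r(G)].$$
They proved that its kernel is nilpotent and that its image contains all $q$-th powers. For $G=GL_{N(r)}$ they used the universal classes of Friedlander and Suslin [FS] to construct a homomorphism $\phi$ such that $\psi\phi$ is the $r$-th Frobenius map. Their theorem identifies the other composite $\phi\psi$ only modulo nilpotents, and it gives no nilpotence exponent independent of $G$.

Friedlander extended $\phi$ to unipotent radicals of parabolic subgroups of $GL_N$ [F, Prop. 2.9]. For certain simple groups and their unipotent radicals he constructed a substitute defined on a symmetric algebra [F, Thm. 2.7]. His main theorem [F, Thm. 5.5] concerns the Heisenberg group $U_3$ with $p$ odd. He enlarges $k[V_r(U_3)]$ to an explicit algebra $\overline S$ and extends $\phi$ to
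$$\overline\eta:\overline S\to H^\bullet((U_3)_{(r)},k).$$
The theorem asserts that $\overline\eta$ is injective and that its image contains all $q$-th powers. (On injectivity, see Remark 6.1.) He leaves open the extension to the lower central quotients $U_J/\Gamma_v$ of unipotent radicals of parabolic subgroups.

Explicit computations are available in special cases, notably for $(U_J)_{(1)}$ with $p$ large [DNN] and for the Frobenius kernels of $SL_2$ [N].

### New results

Let $A$ be a commutative $G$-algebra. Let $\mathcal O(G,A)$ be the coordinate ring of the scheme of pairs $(x,\nu)\in\operatorname{Spec}A\times V_r(G)$ such that $\nu$ fixes $x$. Thus $\mathcal O(G,k)=k[V_r(G)]$. The definition of $\psi$ extends to a map $H^\bullet(G,A)\to\mathcal O(G,A)$; see §2.1.

**Theorem A.** *There is a ring homomorphism $\phi:\mathcal O(G,A)\to H^\bullet(G,A)$, natural in $(G,A)$ and satisfying $\phi(c)=c^q$ for $c\in k$, such that*
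$$\psi(\phi(f))=f^{q}\qquad\text{and}\qquad\phi(\psi(\zeta))=\zeta^{q}$$
*for all $f\in\mathcal O(G,A)$ and all $\zeta\in H^\bullet(G,A)$.*

These are equalities in the rings themselves, nilpotents included. The second identity is the main point. To my knowledge it is new even for $GL_{N(r)}$ and for general restricted Lie algebras.

**Corollary B.** *Take $A=k$.*

1. *The image of $\phi$ contains the $q$-th power of every element of $H^\bullet(G,k)$. Every such power is a polynomial in the Friedlander–Suslin classes of any one faithful representation.*
2. *If $\psi(\zeta)=0$, then $\zeta^q=0$. If $\phi(f)=0$, then $f^q=0$.*
3. *If $V_r(G)$ is reduced, then $\phi$ is injective and every nilpotent $\zeta\in H^\bullet(G,k)$ satisfies $\zeta^q=0$.*
4. *The exponent in (1) is optimal. For all $p$ and $r$ there are a unipotent group $U$ and a class $\zeta\in H^2(U_{(r)},k)$ such that $\zeta^n\in\operatorname{im}\phi$ only when $q\mid n$.*

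This covers all the groups $(U_J/\Gamma_v)_{(r)}$, in every type and characteristic. The proof does not use the detection theorem of [SFB2], so (2) also reproves that $\ker\psi$ consists of nilpotent elements.

For the Heisenberg group we go beyond a description up to $q$-th powers.

**Theorem C.** *Let $k$ be algebraically closed and $p$ odd, and put $\mathcal H=H^\bullet((U_3)_{(r)},k)_{\rm red}$. Let $t$ be a variable. Set $\tau=t^p$ if $p\ge5$ and $\tau=t$ if $p=3$. There is an embedding $\mathcal H\subset k[\tau,x_1,\dots,x_r,z_1,\dots,z_r]$ with the following properties.*

1. *With $w_i=x_{i+1}z_i^p-x_i^pz_{i+1}$,*
$$\mathcal H[(x_1\cdots x_r)^{-1}]=k\big[\tau,\ x_1^{\pm1},\dots,x_r^{\pm1},\ w_1,\dots,w_{r-1},\ z_1^{p^{r-1}}\big].$$
2. *Let $\mathcal N$ be the span of the monomials $t^nx^{\mathbf a}z^{\mathbf b}\in k[\tau,x,z]$ with $n\le\sum_ip^ia_i$. The normalization of $\mathcal H$ is the subring of $\mathcal N$ invariant under the substitution $z_i\mapsto z_i+s^{p^i}x_i$ over $k[s]/(s^q)$.*
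3. *The image of $\overline\eta$ in $\mathcal H$ is $\mathcal S=k[x_i,\ t^{p^i}x_i,\ z_i^{p^{r-i}}:1\le i\le r]$. The degree $[\operatorname{Frac}\mathcal H:\operatorname{Frac}\mathcal S]$ is $p^{(r-1)(r-2)/2}$ if $p\ge5$, and three times this number if $p=3$.*

To prove $\phi\psi(\zeta)=\zeta^q$, we construct a complex $T$ of strict polynomial functors whose nonzero cohomology objects are Frobenius twists. We apply $T$ to an extension representing $\zeta$ and compute the result in two ways. The complex is suggested by the Tate construction on $M^{\otimes p}$ that underlies Steenrod's power operations (compare [NS]), although that construction is not used.

## 2. Background

### 2.1. The map $\psi$

Write $V=V_r(G)$. The group algebra of $\mathbb G_{a(r)}=\operatorname{Spec}k[X]/(X^q)$ is
$$D=k[u_0,\dots,u_{r-1}]/(u_0^p,\dots,u_{r-1}^p),$$
where $u_i$ is dual to $X^{p^i}$. Put $u=u_{r-1}$.

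For a $G$-module $M$, the universal one-parameter subgroup makes $M\otimes k[V]$ a module over $D\otimes k[V]$. Let $u_i(M)$ be the operator by which $u_i$ acts. If $M$ has a chosen finite basis, $u_i(M)$ is a matrix over $k[V]$. If $M$ is also faithful, the entries of these matrices generate $k[V]$ [SFB1, 1.2, 1.5].

Explicitly,
$$\mathcal O(G,A)=(A\otimes k[V])\big/\big(u_i(a\otimes1):a\in A,\ 0\le i<r\big).$$
The quotient map is $\mathbb G_{a(r)}$-equivariant for the trivial action on the target. Restriction along the universal subgroup therefore gives a ring homomorphism
$$H^*(G,A)\to H^*(\mathbb G_{a(r)},k)\otimes\mathcal O(G,A).$$

For $p$ odd, $H^*(\mathbb G_{a(r)},k)=k[x_1,\dots,x_r]\otimes\Lambda(\lambda_1,\dots,\lambda_r)$, where $\lambda_i=[X^{p^{i-1}}]$ and $x_i$ has degree $2$ and weight $p^i$. For $p=2$ it is $k[\lambda_1,\dots,\lambda_r]$. For $\zeta$ of degree $m$, define $\psi(\zeta)$ to be the coefficient of $x_r^{m/2}$, or of $\lambda_r^m$ if $p=2$. This is a natural $k$-algebra homomorphism. For $A=k$ it is the map of [SFB1, 1.14].

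### 2.2. Universal classes

Let $\mathcal P$ be the category of homogeneous strict polynomial functors of degree $q$ on finite-dimensional vector spaces. Let $I\in\mathcal P$ be the Frobenius twist $M\mapsto M^{(r)}$, and let $\mathrm{Fr}:I\to S^q$ be the $q$-th power map.

**(F1)** [FS, §2 and Thms. 4.5, 4.10]. *The symmetric power $S^q$ is injective in $\mathcal P$, and*
$$E:=\operatorname{Ext}^*_{\mathcal P}(I,I)=k[\epsilon_0,\dots,\epsilon_{r-1}]/(\epsilon_0^p,\dots,\epsilon_{r-1}^p),\qquad\deg\epsilon_i=2p^i.$$
*In particular $E^n=0$ for $n>2q-2$.*

Here $\epsilon_i$ is the class $e_{i+1}^{(r-i-1)}$ of [FS]. Put $e=\epsilon_{r-1}$ and $R=H^\bullet(G,k)$.

For a finite-dimensional $G$-module $M$, evaluation at $M$ is an exact functor from $\mathcal P$ to $G$-modules. Since $G$ has height $\le r$, it acts trivially on $M^{(r)}$. We obtain an algebra homomorphism
$$E\to\operatorname{Ext}^\bullet_G(M^{(r)},M^{(r)})=\operatorname{End}_k(M^{(r)})\otimes R,\qquad\epsilon\mapsto\epsilon(M).$$
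The operators $\epsilon(M)$ are natural in $M$ and $G$. A basis of $M$ turns them into matrices over $R$.

**(F2)** [SFB1, Thm. 5.2]. *With the $\epsilon_i$ suitably normalized,*
$$\psi\big(\epsilon_i(M)_{ab}\big)=\big(u_i(M)_{ab}\big)^q.$$

The cited theorem is this formula for the natural representation of $GL_{N(r)}$. The general case follows by naturality of $\psi$.

### 2.3. A formula for $\psi$

Fix $m\ge1$, with $m$ even if $p$ is odd. Set $n_j=1$ if $m-j$ is even and $n_j=p-1$ otherwise. Then $n_j+n_{j-1}=p$ and $\sum_{j=1}^m2n_j=mp$.

Every class in $H^m(G,A)$ comes from a class $\zeta\in H^m(G,Z_0)$ for some finite-dimensional submodule $Z_0\subset A$. Represent $\zeta$ by a splice $\Xi$ of exact sequences of finite-dimensional $G$-modules
$$0\to Z_{j-1}\to M_j\to Z_j\to0\qquad(1\le j\le m),\qquad Z_m=k.\tag{1}$$
Choose linear sections $s_j:Z_j\to M_j$. Let $\rho_j:M_j\to Z_{j-1}$ be the linear retraction with kernel $s_jZ_j$. Put
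$$W_j=\rho_j\,u(M_j)^{n_j}\,s_j\in\operatorname{Hom}_k(Z_j,Z_{j-1})\otimes k[V].$$

**Lemma 2.1.** *There is $a_m\in k^\times$, independent of $G$, $A$ and $\Xi$, such that $\psi(\zeta)$ is the image of $a_mW_1\cdots W_m(1)\in Z_0\otimes k[V]$ in $\mathcal O(G,A)$.*

*Proof.* Restriction from $D$ to $k[u]/(u^p)$ kills $\lambda_i$ and $x_i$ for $i<r$. It sends $x_r^{m/2}$, or $\lambda_r^m$, to a generator of the one-dimensional group $\operatorname{Ext}^m_{k[u]/(u^p)}(k,k)$. So, up to a fixed nonzero scalar, $\psi(\zeta)$ is computed by restricting $\Xi\otimes k[V]$ to $L=k[V][u]/(u^p)$ and comparing it with the resolution
$$\cdots\to L\xrightarrow{u^{n_{m-1}}}L\xrightarrow{u^{n_m}}L\to k[V]\to0.$$

Start with $g_m=1$. Suppose $g_j\in Z_j\otimes k[V]$ is killed by $u^{n_j}$. Then $g_{j-1}=u^{n_j}s_jg_j$ lies in $Z_{j-1}\otimes k[V]$, equals $W_jg_j$, and is killed by $u^{n_{j-1}}$. The elements $s_jg_j$ define the comparison map, and the resulting cocycle is $1\mapsto g_0$. ∎

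## 3. Construction of $\phi$

Write the coproduct of $D$ in the monomial basis as $\Delta u_i=\sum\gamma^i_{\alpha\beta}\,u^\alpha\otimes u^\beta$, with $\gamma^i_{\alpha\beta}\in\mathbb F_p$. Tensor product formulas of the following kind go back to [SFB1]. We deduce the one we need from (F2).

**Lemma 3.1.** *For finite-dimensional $G$-modules $M$ and $N$,*
$$\epsilon_i(M\otimes N)=\sum\gamma^i_{\alpha\beta}\,\epsilon^\alpha(M)\otimes\epsilon^\beta(N).$$

*Proof.* Precomposition with $\otimes$ is an exact functor from $\mathcal P$ to strict polynomial bifunctors of bidegree $(q,q)$, and it sends $I$ to $I\boxtimes I$. These bifunctors are the modules over the tensor square of the Schur algebra $S(q,q)$. The Künneth formula gives $\operatorname{Ext}^*(I\boxtimes I,I\boxtimes I)=E\otimes E$. Hence the stated formula holds with some constants $c^i_{\alpha\beta}\in k$ that are independent of $G$, $M$ and $N$.

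Take $G=\mathbb G_{a(r)}$ and $M=N=D$ with its monomial basis. Apply $\psi$, and evaluate at the identity homomorphism in $V(k)$. The matrices of the $u_i$ on $D$ and on $D\otimes D$ have entries in $\mathbb F_p$. Thus (F2) gives $\Delta u_i=\sum c^i_{\alpha\beta}u^\alpha\otimes u^\beta$ as operators on $D\otimes D$. Therefore $c^i_{\alpha\beta}=\gamma^i_{\alpha\beta}$. ∎

**Proposition 3.2.** *There is a unique ring homomorphism $\phi:k[V]\to R$ with $\phi(c)=c^q$ for $c\in k$ and*
$$\phi\big(u_i(M)_{ab}\big)=\epsilon_i(M)_{ab}\tag{2}$$
*for every finite-dimensional $G$-module $M$ with a basis. It is natural in $G$.*

*Proof.* Let $R'$ be the ring $R$, made a $k$-algebra through $c\mapsto c^q$. Then $M\otimes_kR'=M^{(r)}\otimes_kR$. By (F1), letting $u_i$ act as $\epsilon_i(M)$ defines a representation
$$\nu_M:\mathbb G_{a(r),R'}\to GL(M)_{R'}.$$
These representations are natural in $M$. They are compatible with tensor products by Lemma 3.1. The representation $\nu_k$ is trivial, because $\epsilon_i(k)$ is inflated from the trivial group.

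By Tannaka reconstruction [DM, Prop. 2.8], the $\nu_M$ come from a single element of $G(R'[X]/(X^q))$, that is, from a morphism $\nu:\mathbb G_{a(r),R'}\to G_{R'}$. It is a homomorphism, as one checks in a faithful representation. Thus $\nu\in V(R')$, and the corresponding map $k[V]\to R'$ satisfies (2). Uniqueness and naturality follow because the $u_i(M)_{ab}$ generate $k[V]$. ∎

Now let $A$ be a commutative $G$-algebra. Since $a^q\in A^G$ for all $a\in A$, there is a ring homomorphism
$$A\otimes k[V]\to H^\bullet(G,A),\qquad a\otimes f\mapsto a^q\phi(f).$$
Let $a$ lie in a finite-dimensional submodule $M\subset A$. By (2), the image of $u_i(a\otimes1)$ is the composite
$$k\xrightarrow{a^{(r)}}M^{(r)}\xrightarrow{\epsilon_i(M)}M^{(r)}[2p^i]\xrightarrow{\mathrm{Fr}}S^qM[2p^i]\to A[2p^i].$$
This is zero, because $\mathrm{Fr}\circ\epsilon_i\in\operatorname{Ext}^{2p^i}_{\mathcal P}(I,S^q)=0$. We obtain a natural homomorphism
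$$\phi:\mathcal O(G,A)\to H^\bullet(G,A).$$

The identity $\psi\phi(f)=f^q$ is clear for $f\in A$, and it holds for $f=u_i(M)_{ab}$ by (F2). Both sides are ring homomorphisms, so it holds for all $f$. This proves the first identity of Theorem A.

## 4. The identity $\phi\psi(\zeta)=\zeta^q$

Both sides are additive, and they agree in degree $0$. We may therefore work in the setting of §2.3. Signs $\pm$ in this section are independent of $G$, $A$ and $\Xi$. We omit shifts when composing morphisms in derived categories.

Call a sequence of complexes $C'\xrightarrow{i}C\to C''$ with zero composite *distinguished* if the canonical map $\operatorname{Cone}(i)\to C''$ is a quasi-isomorphism. This holds whenever the sequence induces a short exact sequence on cohomology in every degree. A distinguished sequence has a connecting morphism $C''\to C'[1]$ in the derived category, natural for strictly commuting maps of sequences.

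### 4.1. The complex $T$

Put $\kappa_j=e^{n_j}\in E$. Define $d_0=0$ and $d_j=d_{j-1}+\deg\kappa_j-1$. The $d_j$ strictly increase, and
$$d_j-d_{j-2}=2q-2,\qquad d_m=mq-m.$$

**Lemma 4.1.** *There is a complex $T$ in $\mathcal P$, concentrated in degrees $0,\dots,d_m$, with the following properties.*

- *Its cohomology is $I$ in degrees $d_0,\dots,d_m$ and zero in all other degrees.*
- *For $1\le j\le m$, the truncation $\tau_{\ge d_{j-1}}\tau_{\le d_j}T$, viewed as a Yoneda extension of $I$ by $I$, has class $\pm\kappa_j$.*

*Proof.* Start with $T_0=I$ and $\pi_0=\mathrm{id}$. We construct triangles
$$T_{j-1}\to T_j\xrightarrow{\pi_j}I[-d_j]\xrightarrow{\delta_j}T_{j-1}[1]$$
in $D^b(\mathcal P)$ with $\pi_{j-1}\delta_j=\kappa_j$.

For $j=1$, take $\delta_1=\kappa_1$. For $j\ge2$, the obstruction to lifting $\kappa_j$ through $\pi_{j-1}$ lies in $\operatorname{Hom}(I[-d_j],T_{j-2}[2])$. This group is filtered by subquotients of the groups $E^{d_j-d_i+2}$ with $i\le j-2$. These all vanish by (F1), since $d_j-d_i+2\ge2q$. So $\delta_j$ exists.

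Finally, represent $T_m$ by a complex and truncate it to degrees $0,\dots,d_m$. ∎

From now on $T_j$ denotes the subcomplex $\tau_{\le d_j}T$, and $\pi_j:T_j\to I[-d_j]$ is the projection onto its top cohomology. We make two further choices, independently of $G$.

- Since $S^q$ is injective, $\mathrm{Fr}:T_0=I\to S^q$ extends to the degree-zero term of $T$. This gives a chain map $\sigma:T\to S^q$.
- Choose a chain map $v:k[-d_m]\to T(k)$ with $\pi_mv=\mathrm{id}$.

Applying $T$ to (1) gives a sequence $T(Z_{j-1})\to T(M_j)\to T(Z_j)$ with zero composite. It is distinguished, because $I$ is exact. Let $\partial_j$ be its connecting morphism, and define
$$\theta(\Xi)=\sigma\,\partial_1\cdots\partial_m\,v\in\operatorname{Hom}_{D(G)}\big(k[-d_m],S^qZ_0[m]\big)=H^{mq}(G,S^qZ_0).$$

### 4.2. First computation of $\theta$

Since $G$ acts trivially on $r$-th Frobenius twists, the maps $s_j^{(r)}$ and $\rho_j^{(r)}$ are $G$-equivariant. Put
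$$Y_j=\rho_j^{(r)}\,\kappa_j(M_j)\,s_j^{(r)}\in\operatorname{Ext}^{\deg\kappa_j}_G\big(Z_j^{(r)},Z_{j-1}^{(r)}\big).$$
By (2), the matrix of $Y_j$ is obtained by applying $\phi$ to the entries of $W_j$.

**Lemma 4.2.** $\theta(\Xi)=\pm\,\mathrm{Fr}\circ Y_1\cdots Y_m$.

*Proof.* Fix $j$, and let $\Sigma\subset M_j^{(r)}$ be the image of $s_j^{(r)}$. It is a $G$-submodule. Let $P\subset T_j(M_j)$ be the subcomplex $\pi_j^{-1}(\Sigma[-d_j])$. Its cohomology is $M_j^{(r)}$ in degrees $d_0,\dots,d_{j-1}$ and $\Sigma$ in degree $d_j$. Hence
$$T_{j-1}(Z_{j-1})\to P\to T_j(Z_j)\tag{3}$$
is short exact on cohomology. Let $\widetilde\partial_j:T_j(Z_j)\to T_{j-1}(Z_{j-1})[1]$ be its connecting morphism.

The sequence (3) maps by inclusions into $T(Z_{j-1})\to T(M_j)\to T(Z_j)$. Writing $\iota_j:T_j\to T$ for the inclusion, we get
$$\partial_j\iota_j=\iota_{j-1}\widetilde\partial_j.\tag{4}$$

The lowest term of $\tau_{\ge d_{j-1}}P$ contains $H^{d_{j-1}}(P)=M_j^{(r)}$. Let $Q$ be the quotient of $\tau_{\ge d_{j-1}}P$ by the copy of $\Sigma$ in this term. The maps $\pi_{j-1}$, $P\to Q$ and $\pi_j$ form a strictly commuting map from (3) to the distinguished sequence
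$$Z_{j-1}^{(r)}[-d_{j-1}]\to Q\to Z_j^{(r)}[-d_j].$$
As a Yoneda extension, $Q$ is obtained from $\tau_{\ge d_{j-1}}T_j(M_j)$ by pulling back along $s_j^{(r)}$ and pushing out along $\rho_j^{(r)}$. Its class is $\pm Y_j$ by Lemma 4.1. Thus
$$\pi_{j-1}\widetilde\partial_j=\pm Y_j\pi_j.\tag{5}$$

Now $\iota_m=\mathrm{id}$ and $\sigma\iota_0=\mathrm{Fr}\circ\pi_0$. Using (4) and then (5),
$$\theta(\Xi)=\mathrm{Fr}\circ\pi_0\widetilde\partial_1\cdots\widetilde\partial_mv=\pm\,\mathrm{Fr}\circ Y_1\cdots Y_m\,\pi_mv.$$
Since $\pi_mv=\mathrm{id}$, the lemma follows. ∎

### 4.3. Second computation of $\theta$

**Lemma 4.3.** *There is $c\in k$, independent of $G$ and $\Xi$, such that $\theta(\Xi)$ is $c$ times the image of $\zeta^{\cup q}$ under $Z_0^{\otimes q}\to S^qZ_0$.*

*Proof.* **Step 1: extension to complexes.** We use the cosimplicial form of the Dold–Puppe construction [DP]. Let $C$ be a bounded complex of finite-dimensional $G$-modules in degrees $\ge0$. Let $KC$ be the associated cosimplicial module, and let $N$ denote normalization. For a bounded complex $F$ in $\mathcal P$, put
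$$\mathbf F(C)=\operatorname{Tot}NF(KC).$$
This is natural in $F$ and $C$, and it equals $F(M)$ when $C$ is a module $M$ in degree $0$. We need three properties.

(a) *$\mathbf F$ preserves quasi-isomorphisms.* A quasi-isomorphism is a homotopy equivalence of complexes of vector spaces. It induces a cosimplicial homotopy equivalence, and these are preserved by any functor applied degreewise.

(b) *$\mathbf T$ takes short exact sequences of complexes to distinguished sequences.* We have seen this in each cosimplicial degree. The property passes to the total complex, since $N$ is exact and $T$ is bounded.

(c) *There is a natural chain map $\mu_C:C^{\otimes q}\to\mathbf S^q(C)$, equal to the usual projection when $C$ is a module, that is surjective on $H^{mq}$ when $C=k[-m]$.* Take the composite
$$C^{\otimes q}\to N\big((KC)^{\otimes q}\big)\to NS^q(KC)$$
of the Alexander–Whitney map and the projection. The first map is a quasi-isomorphism by the Eilenberg–Zilber theorem. The second is surjective in each degree. For $C=k[-m]$, the degree-$n$ term of the middle complex has a basis indexed by the jointly injective $q$-tuples of monotone surjections $[n]\to[m]$. There are none for $n>mq$. So the second map is surjective on $H^{mq}$.

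**Step 2: comparison with a universal extension.** For $0\le j\le m$, let
$$B_j=(M_{j+1}\to\cdots\to M_m\to k),$$
placed in degrees $0,\dots,m-j$. It is a resolution of $Z_j$, and $B_j^n=B_{j-1}^{n+1}$ for $n\ge0$. For $j\ge1$ define a complex $B_j'$ by
$$(B_j')^n=B_{j-1}^n\oplus B_j^n,\qquad d(a,b)=\big(da-(-1)^nb,\ db\big).$$
The final terms $k$ of $B_{j-1}$ and $B_j$ form a subcomplex $C_j=(k\xrightarrow{\pm1}k)$ of $B_j'$. We get a commutative diagram with short exact rows
$$\begin{array}{ccccc}
Z_{j-1}&\to&M_j&\to&Z_j\\
\downarrow&&\downarrow&&\downarrow\\
B_{j-1}&\to&B_j'&\to&B_j\\
\uparrow&&\uparrow&&\uparrow\\
k[j-1-m]&\to&C_j&\to&k[j-m],
\end{array}$$
in which $M_j\to B_j'$ is $x\mapsto(x,dx)$. The downward maps are quasi-isomorphisms. The bottom row does not depend on $G$ or $\Xi$.

For $j=m$, the right column consists of identity maps of $k$. For $j=1$, the left column
$$Z_0\xrightarrow{\ \alpha\ }B_0\xleftarrow{\ \beta\ }k[-m]$$
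satisfies $\alpha^{-1}\beta=\pm\zeta$.

**Step 3: conclusion.** Apply $\mathbf T$ to these diagrams. By (a), (b) and naturality of connecting morphisms,
$$\partial_1\cdots\partial_m=\mathbf T(\alpha)^{-1}\,\mathbf T(\beta)\,\partial^{\rm univ},$$
where $\partial^{\rm univ}:T(k)\to\mathbf T(k[-m])[m]$ is the composite of the connecting morphisms coming from the bottom rows. Naturality of $\sigma$ gives
$$\theta(\Xi)=\mathbf S^q(\alpha)^{-1}\,\mathbf S^q(\beta)\,\omega,\qquad\omega=\sigma\,\partial^{\rm univ}v.$$

The morphism $\omega$ is defined in the derived category of vector spaces. It is therefore an element of $H^{mq}(\mathbf S^q(k[-m]))$, independent of $G$ and $\Xi$. By (c), $\omega=c_0\,\mu_{k[-m]}(1)$ for some $c_0\in k$. Naturality of $\mu$ now gives
$$\theta(\Xi)=c_0\,\mu_{Z_0}\circ(\alpha^{\otimes q})^{-1}\beta^{\otimes q}=\pm c_0\,\mu_{Z_0}(\zeta^{\cup q}).\qquad∎$$

### 4.4. End of the proof of Theorem A

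By Lemma 2.1 and the definition of $\phi$, the class $\phi\psi(\zeta)$ is $a_m^q$ times the image of $\mathrm{Fr}\circ Y_1\cdots Y_m$ under the multiplication map $S^qZ_0\to A$. Lemmas 4.2 and 4.3 then give
$$\phi\psi(\zeta)=c'\zeta^q,$$
where $c'\in k$ is the same for all $G$, all $A$ and all $\zeta$ of degree $m$.

To find $c'$, take $G=\mathbb G_{a(r)}$, $A=k$ and $\zeta=x_r^{m/2}$, or $\zeta=\lambda_r^m$ if $p=2$. Applying $\psi$ and the first identity gives $\psi(\zeta)^q=c'\psi(\zeta)^q$. The function $\psi(\zeta)$ takes the value $1$ at the identity homomorphism. Hence $c'=1$. ∎

## 5. Proof of Corollary B, and explicit models

Parts (1)–(3) follow at once from Theorem A and formula (2).

For (4), let $U$ be the quotient of the upper unitriangular group $U_{p+1}$ by its centre. Let $v_1,\dots,v_{p+1}$ be the standard basis of $k^{p+1}$, and put
$$M_1=\langle v_1,\dots,v_p\rangle,\qquad M_2=k^{p+1}/kv_1.$$
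Then $M_1\oplus M_2$ is a faithful $U$-module. Let $\zeta\in H^2(U_{(r)},k)$ be the class of
$$0\to kv_1\to M_1\to M_2\to k\to0.$$

Over the polynomial ring $k[b]$, let $J=bE_{12}+\sum_{i=2}^pE_{i,i+1}$. Since $J^p$ vanishes on $M_1\oplus M_2$, the truncated exponential $X\mapsto\exp(X^{p^{r-1}}J)$ defines a point of $V_r(U)(k[b])$. At this point $u$ acts as $J$. We have $Jv_{p+1}=v_p$ and $J^{p-1}v_p=bv_1$, so Lemma 2.1 shows that $\psi(\zeta)$ specializes to $a_2b$.

If $\zeta^n=\phi(f)$, then $\psi(\zeta)^n=f^q$. Thus $(a_2b)^n$ is a $q$-th power in $k[b]$, and $q\mid n$. ∎

**Explicit models.** Suppose $U$ is a nilpotent Lie algebra $\mathfrak u$ of class $<p$, equipped with the Baker–Campbell–Hausdorff product. By the Lazard correspondence, applied to points, a homomorphism $\mathbb G_{a(r)}\to U$ over any $k$-algebra is an additive map to $\mathfrak u$ whose values commute. Such a map has the form $X\mapsto\sum_{\ell<r}X^{p^\ell}\xi_\ell$ with $[\xi_\ell,\xi_{\ell'}]=0$. Therefore
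$$k[V_r(U)]=k[\mathfrak u^{\times r}]\big/\big(\text{coordinates of }[\xi_\ell,\xi_{\ell'}],\ \ell<\ell'\big).\tag{6}$$
By Corollary B, this quadratic algebra maps to $H^\bullet(U_{(r)},k)$, its image contains all $q$-th powers, and every element of the kernel has $q$-th power zero.

## 6. The Heisenberg group

We prove Theorem C. Let $k$ be algebraically closed and $p$ odd. Write $U=U_3$ in coordinates as
$$(a,b,c)(a',b',c')=\big(a+a',\ b+b',\ c+c'+\tfrac12(ab'-a'b)\big).$$
Give $a,b,c$ the weights $(1,0),(0,1),(1,1)$. Let $\lambda_i,x_i$ be the standard classes pulled back along $a:U\to\mathbb G_a$, and let $\mu_i,y_i$ be those pulled back along $b$.

Over $k[t]$, define a homomorphism $j_t:\mathbb G_a^2\to U$ by $j_t(a,c)=(a,ta,c)$. Modulo the ideal generated by degree-one classes, the cohomology of $\mathbb G_{a(r)}^2$ is $k[x_1,\dots,x_r,z_1,\dots,z_r]$, where $z_i$ comes from the coordinate $c$. Thus $j_t$ induces
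$$\operatorname{res}:H^\bullet(U_{(r)},k)\to k[t,x,z],\qquad x_i\mapsto x_i,\quad y_i\mapsto t^{p^i}x_i.$$
This map preserves weights if $t$ has weight $(-1,1)$. There is a compatible map on $H^\bullet(U,k)$, with variables $x_i,z_i$ for all $i\ge1$.

**Step 1: the embedding.** By (6), $V_r(U)$ is the product of $\mathbb A^r$ with the scheme of $2\times r$ matrices of rank $\le1$. It is integral, and the homomorphisms factoring through some $j_t$ with $t\in k$ are dense in it.

If $\operatorname{res}\zeta=0$, then $\psi(\zeta)$ vanishes on this dense set. Hence $\psi(\zeta)=0$, and $\zeta^q=0$ by Theorem A. So the kernel of $\operatorname{res}$ is the nilradical, and $\operatorname{res}$ embeds $\mathcal H$ in $k[t,x,z]$.

**Step 2: the subring $\mathcal S$.** Let $a_\ell,c_\ell$ be the coordinates on $V_r(\mathbb G_a^2)$ given by the coefficients of $X^{p^\ell}$. For this group, $\psi(x_i)=a_{r-i}^{p^i}$ and $\psi(z_i)=c_{r-i}^{p^i}$. The identity $\psi\phi(f)=f^q$ then gives
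$$\phi(a_{r-i})\equiv x_i^{p^{r-i}},\qquad\phi(c_{r-i})\equiv z_i^{p^{r-i}}$$
modulo nilpotents. By naturality, the image of $\phi$ in $\mathcal H$ is generated by the elements $x_i^{p^{r-i}}$, $t^qx_i^{p^{r-i}}$ and $z_i^{p^{r-i}}$.

The image of $\overline\eta$ is generated by the image of $\phi$ and the classes $x_i,y_i$ [F, Ex. 5.1, Prop. 5.3]. Its image in $\mathcal H$ is therefore $\mathcal S$. By Theorem A, $\mathcal H$ is integral over $\mathcal S$.

**Step 3: the parameter $\tau$.** We show that $\mathcal H\subset k[\tau,x,z]$ and $\tau x_1\in\mathcal H$.

Suppose $p\ge5$. The Andersen–Jantzen spectral sequence [AJ], [F, Prop. 3.1] for $U_{(r)}$ starts from
$$\bigotimes_{i=1}^rS(\mathfrak u^{*(i)})\otimes\Lambda(\mathfrak u^{*(i-1)}).$$
So every weight of $H^*(U_{(r)},k)$ is congruent modulo $p$ to a weight of $\Lambda(\mathfrak u^*)$. The nonzero weights of $\Lambda(\mathfrak u^*)$ have coordinate sum $1$, $2$, $3$ or $4$. A monomial $t^nx^{\mathbf a}z^{\mathbf b}$ has weight congruent to $(-n,n)$, with coordinate sum $0$. It can therefore occur in an element of $\mathcal H$ only if $p\mid n$. Also $t^px_1=\operatorname{res}y_1$.

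Suppose $p=3$, so that only the second assertion needs proof. The Hochschild differential satisfies $d(c+ab/2)=-a\otimes b$ and $d(a^2/2)=-a\otimes a$. Hence
$$a\otimes(c+ab/2)+(a^2/2)\otimes b$$
is a cocycle. Its pullback along $j_t$ is $a\otimes c+\frac t2(a\otimes a^2+a^2\otimes a)$. Its image under $\operatorname{res}$ is a nonzero multiple of $tx_1$.

**Step 4: invariance.** Conjugation by $(0,s,0)\in U_{(r)}(k[s]/(s^q))$ acts trivially on the cohomology of $U_{(r)}$. It acts on the source of $j_t$ by $(a,c)\mapsto(a,c\pm sa)$. Hence every element of $\mathcal H$ is invariant under
$$z_i\mapsto z_i+s^{p^i}x_i.\tag{7}$$

Each $w_i$ is invariant under (7). With $h=z_1/x_1$ we have
$$k[\tau,x^{\pm1},z]=k[\tau,x^{\pm1},w_1,\dots,w_{r-1}][h],$$
and (7) acts by $h\mapsto h+s^p$. A polynomial in $h$ is invariant exactly when its Hasse derivatives of orders $1,\dots,p^{r-1}-1$ vanish, that is, when it is a polynomial in $h^{p^{r-1}}$. This proves the inclusion $\subset$ in Theorem C(1).

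For classes in $H^\bullet(U,k)$ the same argument applies with $s$ an indeterminate. Their images lie in $k[t,x^{\pm1},w_1,w_2,\dots]$.

**Step 5: realizing the $w_i$.** Consider the Lyndon–Hochschild–Serre spectral sequence of the central extension $\mathbb G_a\to U\to\mathbb G_a^2$. By [F, Prop. 4.2], the classes $z_2$ and $z_1^p$ are transgressive. Up to sign,
$$d_3z_2=x_2\mu_3-y_2\lambda_3,\qquad d_{2p+1}z_1^p=x_1^p\mu_3-y_1^p\lambda_3.$$
The same proposition shows that $\Omega=x_1^py_2-y_1^px_2$ vanishes in $H^*(U,k)$.

We claim that $\Omega$ already vanishes on the page $E_{2p+1}$. It has weight $(p^2,p^2)$. From this page on, the only differentials that can hit it start in $E^{1,2p}$ or $E^{0,2p+1}$. All weights of $H^{2p}(\mathbb G_a,k)$ are at least $p^2$, and all weights of $H^{2p+1}(\mathbb G_a,k)$ exceed $p^2$. The weights of $H^1(\mathbb G_a^2,k)$ are nonzero with nonnegative coordinates. So both sources vanish in weight $(p^2,p^2)$, which proves the claim.

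On the page $E_{2p+1}$ we therefore have
$$\pm d_{2p+1}(x_2z_1^p)=x_1^p(x_2\mu_3-y_2\lambda_3)+\Omega\lambda_3=0.$$
Thus $x_2z_1^p$ is a permanent cycle. Choose $\chi\in H^{2p+2}(U,k)$ of weight $(2p^2,p^2)$ representing it. Each $j_t$ is a map of central extensions, so the coefficient of $z_1^p$ in $\operatorname{res}\chi$ is $x_2$.

The second coordinates of the weights of $t$, $x_i$ and $w_i$ are $1$, $0$ and $p^{i+1}$. By Step 4,
$$\operatorname{res}\chi=f(x)\,w_1+g(x)\,t^{p^2}$$
for some Laurent polynomials $f$ and $g$. The coefficient of $z_1^p$ forces $f=1$, and then $g$ is a polynomial.

Let $F$ be the Frobenius endomorphism. Then $Fj_t=j_{t^p}F$, and $F^*$ raises the indices of the $x_i$ and $z_i$ by one. Restricting $(F^{i-1})^*\chi$ to $U_{(r)}$ shows that $\mathcal H$ contains an element of $w_i+k[t^p,x]$ for each $i<r$. Since $\mathcal H$ also contains the $x_i$, $\tau x_1$ and $z_1^{p^{r-1}}$, this proves (1).

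**Step 6: degree and normalization.** By (1), the field $k(\tau,x,z)$ has degree $p^{r-1}$ over $\operatorname{Frac}\mathcal H$. Its degree over $\operatorname{Frac}\mathcal S=k(t^p,x_i,z_i^{p^{r-i}})$ is $p^{r(r-1)/2}\,[k(\tau):k(t^p)]$. Dividing proves (3).

The ring $\mathcal N$ is the algebra of a saturated affine semigroup, so it is normal. It contains $\mathcal S$, its fraction field is $k(\tau,x,z)$, and each of its monomials has a power in $\mathcal S$. Thus $\mathcal N$ is the integral closure of $\mathcal S$ in $k(\tau,x,z)$. Since $\mathcal H$ is integral over $\mathcal S$, its normalization is $\mathcal N\cap\operatorname{Frac}\mathcal H$. By (1) and Step 4, an element of $\mathcal N$ lies in $\operatorname{Frac}\mathcal H$ exactly when it is invariant under (7). This proves (2). ∎

**Remark 6.1.** Two statements in the arXiv version of [F] need qualification. Neither was used above.

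(i) The introduction of [F] describes $\overline\eta$ as surjective onto $p$-th powers, whereas Theorem 5.5(3) there says $p^r$-th powers. The stronger statement fails for $r\ge4$. Indeed, $\operatorname{res}\chi^{p^{r-3}}$ involves $z_1^{p^{r-2}}$ and so does not lie in $\mathcal S$.

(ii) The proof in [F] that $\overline\eta$ is injective uses that $\overline S$ is a domain. The defining relations of $\overline S$ are $x_i^{p^{j-i}}y_j=y_i^{p^{j-i}}x_j$ for $i<j$. For $r\ge3$, consider
$$f=x_1^px_2^{p-1}y_3-y_1^py_2^{p-1}x_3.$$
Grade by the degree in each pair $(x_i,y_i)$. Only the relation with $(i,j)=(1,2)$ can contribute in the multidegree of $f$, and it does not divide $f$. So $f\ne0$ in $\overline S$. On the other hand,
$$f^p=(x_1^{p^2}y_3)(x_2^py_3)^{p-1}-(y_1^{p^2}x_3)(y_2^px_3)^{p-1}=0.$$
Thus $\overline S$ is not reduced for $r\ge3$. That argument therefore gives injectivity on $k[V_r(U_3)]$, and injectivity modulo nilpotents on $\overline S$. Corollary B(2) and (3) give the corresponding statements for arbitrary $G$.
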